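\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ds}{{\not\!\!D}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Quark Modes in Self-Dual Domains of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The massless Dirac operator is studied in a domain of constant (anti-)self-dual gluon field, for any smooth shape and any chiral angle.
Modes far below the Landau gap are nearly chiral, and in a strong field their number is asymptotic to the topological charge.
A complex Monge--Amp\`ere equation fixes the exponent of the lowest eigenvalue and the profile of the condensate density.
\end{abstract}

Low-lying quark modes on the lattice show local chirality \cite{lat}, which points to lumps of (anti-)self-dual field in the QCD vacuum. Kalloniatis and Nedelko \cite{KN1,KN2} modelled a lump by a hypersphere that carries a constant Abelian field \cite{leut} and is closed by a bag condition. They solved the Dirac equation there and found the radial modes to be chiral at the centre. Later work on the condensate \cite{KN3} and on quasi-zero modes \cite{NV} also separates variables in a hypersphere, although real domains should be irregular. For general shapes the closest result known to us is two-dimensional. Barbaroux, Le Treust, Raymond and Stockmeyer \cite{BLRS} found the strong-field asymptotics of each fixed low eigenvalue of the self-adjoint bag problem, with an exponent given by a Poisson equation. Here we treat any smooth shape in four dimensions, the non-self-adjoint angles included, and the whole band of low modes.

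Let $\Omega\subset\mathbb R^4$ be a bounded domain with smooth boundary, outward normal $\eta$ and volume $|\Omega|$, and put $d(x)=\dist(x,\mathbb R^4\setminus\Omega)$. With antihermitian $\gamma$ matrices and a real angle $\alpha$, the problem is
\begin{equation}\label{prob}
\Ds\psi=\lambda\psi\ \text{ in }\Omega,\qquad
\psi=i\!\not\!\eta\,e^{i\alpha\gamma_5}\psi\ \text{ on }\partial\Omega .
\end{equation}
Here $D_\mu=\partial_\mu+\frac i2\hat nB_{\mu\nu}x_\nu$, and $B_{\mu\nu}$ is constant and (anti-)self-dual, with $B_{\mu\nu}B_{\mu\rho}=B^2\delta_{\nu\rho}$. We replace the colour matrix $\hat n$ by one of its nonzero eigenvalues and set
\[
b=|\hat n|B,\qquad \beta=b/2,\qquad \nu=\beta^2|\Omega|/\pi^2 .
\]
The sum of $\nu$ over colours is the modulus $q=B^2|\Omega|/8\pi^2$ of the topological charge. Let $\epsilon=-1$ for a self-dual and $\epsilon=1$ for an anti-self-dual field. We write $\psi=(u,v)$, where $u$ has chirality $\epsilon$ and $v$ has chirality $-\epsilon$. The number of eigenvalues with $|\lambda|\le s$, counted with algebraic multiplicity, is $N_\alpha(s)$.

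The matrix $J_{\mu\nu}=\hat nB_{\mu\nu}/b$ is a complex structure. Choose orthonormal coordinates with $J_{12}=J_{34}=1$, and put $z_j=x_{2j-1}+ix_{2j}$. Let $\cP$ be the set of functions $w$ on $\mathbb C^2$ such that $w+|z|^2$ is plurisubharmonic (psh) and $w\le0$ outside $\overline\Omega$. The shape enters through
\begin{equation}\label{env}
U(x)=\sup_{w\in\cP}w(x),\qquad
\Theta(x)=\sup\{w(x):\ w\in\cP,\ w(x)=\max w\},
\end{equation}
and through $S=\max U$. We shall see that $V=U+|z|^2$ solves
\begin{equation}\label{MA}
\det\frac{\partial^2V}{\partial z_j\partial\bar z_k}=0\ \text{ in }\Omega,\qquad V=|z|^2\ \text{ on }\partial\Omega .
\end{equation}

We prove four statements. In (ii)--(iv) the diameter of $\Omega$ is the unit of length and $b$ is large. The constants $c,C>0$ depend only on $\Omega$ and $J$, and everything is uniform in $\alpha$.

(i) For every $b>0$ there are no zero modes, and each normalised eigenmode obeys
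\begin{equation}\label{chir}
\|v\|\le\frac{|\lambda|}{\sqrt{2b}}+\sqrt{\kappa|\lambda|},\qquad
\kappa=\frac2{\sqrt b}+\frac{\Lambda}{2b}.
\end{equation}
The constant $\Lambda\ge0$ depends only on $\Omega$, and is zero if $\Omega$ is convex.

(ii) For $s\le c\sqrt b$ one has $N_\alpha(s)\le\nu(1+Cs/\sqrt b)$. If $e^{-o(b)}\le s=o(\sqrt b)$, then $N_\alpha(s)/\nu\to1$ as $b\to\infty$.

(iii) An eigenvalue $\lambda_1$ of least modulus satisfies
\begin{equation}\label{low}
c\,b^{-7/2}e^{-\beta S}\le|\lambda_1|\le C\,b^{3}e^{-\beta S}.
\end{equation}
For every $t>0$ the whole band obeys
\begin{equation}\label{law}
|\{\Theta>t\}|\le\varliminf_{b\to\infty}\frac{\pi^2N_\alpha(e^{-\beta t})}{\beta^2}
\le\varlimsup_{b\to\infty}\frac{\pi^2N_\alpha(e^{-\beta t})}{\beta^2}\le|\{\Theta\ge t\}| .
\end{equation}
The two volumes agree for all but countably many $t$.

(iv) The massless condensate density is
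\begin{equation}\label{cond}
{\rm tr}\,(i\Ds)^{-1}(x,x)=e^{-i\epsilon\alpha}K_+(x)+e^{i\epsilon\alpha}K_-(x),
\end{equation}
with $K_\pm\ge0$ independent of $\alpha$. Wherever $d(x)\ge b^{-1/2}$,
\begin{equation}\label{prof}
c\,b^{-1}e^{\beta U(x)}\le K_+(x)\le C\,b^{7/2}e^{\beta U(x)},\qquad K_-(x)\le C\,b^{3/2}.
\end{equation}

The method is to compare Eq.~\eqref{prob} with a Toeplitz operator on the zero modes of infinite space. Such reductions are known for the Landau Hamiltonian outside an obstacle \cite{PR}. For Toeplitz operators on projective manifolds, Finski \cite{Fin} proved the analogue of Eq.~\eqref{law} and identified the exponent of the lowest eigenvalue. Our handling of the envelopes adapts Berman's \cite{Ber}. The new ingredients are the comparison with the bag operator, Eqs.~\eqref{key} and \eqref{rel}, and the control of the non-self-adjoint angles.

We begin with the algebra. The operators $a_j=D_{2j-1}+iD_{2j}=2\partial/\partial\bar z_j+\beta z_j$ commute with each other and obey $[a_j,a_k^\dagger]=2b\delta_{jk}$. In a suitable representation
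\[
\Ds=\begin{pmatrix}0&T^\dagger\\T&0\end{pmatrix},\quad
T=\begin{pmatrix}a_1&-a_2^\dagger\\a_2&a_1^\dagger\end{pmatrix},\quad
\Ds^2=-D^2+\diag(-2b,2b,0,0).
\]
Let $\sigma$ be the unitary matrix obtained from $T$ by replacing $D_\mu$ with $\eta_\mu$. The boundary condition becomes $v=-\tau\sigma u$, with $\tau=-ie^{i\epsilon\alpha}$. Green's formula is
\begin{equation}\label{green}
\langle v,Tu\rangle-\langle T^\dagger v,u\rangle=\langle v,\sigma u\rangle_\partial ,
\end{equation}
where $\partial$ refers to $L^2(\partial\Omega)$ and products are antilinear on the left.

On all of $\mathbb R^4$ the spectrum of $\Ds^2$ is $\{0,2b,4b,\dots\}$. Its kernel $\cL$ consists of the square-integrable spinors $(f,0,0,0)$ with $f=Fe^{-\beta|z|^2/2}$ and $F$ entire; we identify such a spinor with $f$. Let $\Pi$ be the orthogonal projector on $\cL$. The coherent states $e_x\in\cL$ are unit vectors with
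\[
f(x)=\frac\beta\pi\langle e_x,f\rangle\quad(f\in\cL),\qquad
|e_x(y)|^2=\frac{\beta^2}{\pi^2}e^{-\beta|y-x|^2}.
\]
We also need a local estimate. If $\Ds^2f=\lambda^2f$ in a ball $B(x,r)$ and $|\lambda|^2\le b$, then $\Delta|f|^2\ge-6b|f|^2$. So $|f|^2\cosh(\sqrt{6b}\,x_5)$ is subharmonic in five variables, and
\begin{equation}\label{mean}
|f(x)|^2\le Cr^{-4}\int_{B(x,r)}|f|^2,\qquad r\le b^{-1/2}.
\end{equation}
For a solution defined near $\overline\Omega$, take $r=1/\beta$ and integrate over $x\in\partial\Omega$. This gives
\begin{equation}\label{layer}
\|f\|_\partial^2\le C\beta\int_{\dist(x,\partial\Omega)<1/\beta}|f|^2 .
\end{equation}

The basic estimate holds for every spinor $f\in H^1(\Omega)$, extended by zero:
\begin{equation}\label{key}
\|(1-\Pi)f\|\le\frac{\|\Ds f\|_\Omega}{\sqrt{2b}}+\sqrt\kappa\,\|f\|_\partial .
\end{equation}
To prove it, choose outside $\Omega$ a vector field $Y$ with $|Y|\le1$, $Y=\eta$ on $\partial\Omega$ and ${\rm div}\,Y\ge-\Lambda$. For convex $\Omega$ the gradient of the distance to $\Omega$ serves, with $\Lambda=0$. Integrating ${\rm div}(Y|\phi|^2)$ over the exterior gives
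\[
\|\phi\|_\partial^2\le2\|\phi\|\,\|D\phi\|+\Lambda\|\phi\|^2
\]
for spinors $\phi$ on $\mathbb R^4$. Put $g=(1-\Pi)f$ and solve $\Ds\phi=g$ on $\mathbb R^4$ with $\phi\perp\cL$. Then $\|\phi\|\le\|g\|/\sqrt{2b}$ and $\|D\phi\|^2\le\|g\|^2+2b\|\phi\|^2\le2\|g\|^2$. Hence $\|\phi\|_\partial^2\le\kappa\|g\|^2$. Integration by parts yields
\[
\|g\|^2=\langle\Ds\phi,f\rangle_\Omega\le\|\phi\|\,\|\Ds f\|_\Omega+\|\phi\|_\partial\|f\|_\partial ,
\]
and Eq.~\eqref{key} follows.

For a normalised eigenmode, Eq.~\eqref{green} reads
\begin{equation}\label{bal}
\bar\lambda\|u\|^2-\lambda\|v\|^2=\bar\tau\|u\|_\partial^2 ,
\end{equation}
so $\|v\|^2_\partial=\|u\|_\partial^2\le|\lambda|$. Since $\Pi(0,v)=0$, Eq.~\eqref{key} with $f=(0,v)$ gives Eq.~\eqref{chir}. If $\lambda=0$, Eq.~\eqref{key} gives $\psi=\Pi\psi$. An element of $\cL$ that vanishes outside $\Omega$ is zero. This proves (i).

To count modes we start from $\tau=1$. This is the usual chirality condition, for which the operator is self-adjoint on a domain in $H^1(\Omega)$ and has compact resolvent \cite{HMR}. Call the operator $A$ and its counting function $N_*$. By (i) it is invertible. From now on $b$ is so large that $\kappa\le3/\sqrt b$. We claim that
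\begin{equation}\label{rel}
\|(1-\Pi)\psi\|^2\le\delta\,\langle\psi,|A|\psi\rangle,\qquad\delta=626/\sqrt b .
\end{equation}
Put $\xi=\|(1-\Pi)\psi\|\ge\|v\|$ and $\mu^2=\langle\psi,|A|\psi\rangle/\sqrt b$. On the spectral subspace $|A|\le\sqrt b$ we have $\|A\psi\|\le\sqrt b\,\mu$, and Eq.~\eqref{green} gives
\[
\|\psi\|_\partial^2=2\langle\psi,A\psi\rangle-4\re\langle v,Tu\rangle\le\sqrt b\,(2\mu^2+4\xi\mu).
\]
Squaring Eq.~\eqref{key} we get $\xi^2\le13\mu^2+24\xi\mu$, so $\xi\le25\mu$. On the complementary subspace $\xi\le\|\psi\|\le\mu$. The Cauchy--Schwarz inequality combines the two cases into Eq.~\eqref{rel}.

Two consequences are immediate. A mode with $\lambda<0$ has $\|v\|^2\ge1/2$ by Eq.~\eqref{bal}, so the negative spectrum of $A^{-1}$ lies in $[-2\delta,0)$. Also, the modes with $|\lambda|\le s$ have $\|\Pi\psi\|^2\ge1-\delta s$, while ${\rm Tr}\,1_\Omega\Pi1_\Omega=\nu$. Therefore
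\begin{equation}\label{Nstar}
N_*(s)\le\nu/(1-\delta s)\qquad(\delta s<1).
\end{equation}

For lower bounds on $N_*$, let $\mathcal H$ be the space of $u\in H^1(\Omega)$ with $Tu=0$. If $(p,p')=A^{-1}(f,0)$, then $p\in\mathcal H$, $T^\dagger p'=f$, and $p'=-\sigma p$ on $\partial\Omega$. By Eq.~\eqref{green},
\begin{equation}\label{riesz}
\langle p,u\rangle_\partial=\langle f,u\rangle\qquad\text{for all }u\in\mathcal H .
\end{equation}
In particular $\|p\|_\partial^2=\langle f,p\rangle$. Taking $f=u$ gives $\langle(u,0),A^{-1}(u,0)\rangle\ge\|u\|_\Omega^4/\|u\|_\partial^2$. The min--max principle then shows that
\begin{equation}\label{trial}
N_*(s)\ge\dim W\quad\text{if }W\subset\mathcal H\text{ and }\|u\|_\partial^2\le s\|u\|_\Omega^2\text{ on }W .
\end{equation}

Next we pass to a general angle. Let $M(u,v)=(u,\tau v)$. The operator of Eq.~\eqref{prob} is $\tau M^{-1}AM^{-1}$, so it has the compact inverse
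\begin{equation}\label{inv}
\Ds^{-1}=\tau^{-1}MA^{-1}M .
\end{equation}
The nonzero eigenvalues of a product of two bounded operators, with their algebraic multiplicities, do not depend on the order of the factors. Moving $M|A|^{-1/2}$ from left to right, we find that the numbers $\zeta=\tau/\lambda$ are the nonzero eigenvalues of
\[
Z=A^{-1}+Q,\qquad Q=(\tau^2-1)\sgn(A)\,|A|^{-1/2}P_v|A|^{-1/2},
\]
where $P_v$ projects on $v$. By Eq.~\eqref{rel}, $\|Q\|\le2\delta$. Thus for $0\le\theta\le1$ the spectrum of $A^{-1}+\theta Q$ stays within $2\delta$ of that of $A^{-1}$.

Let $s\le c\,b^{-3/2}$. By Eq.~\eqref{Nstar}, the interval $[1/2s,1/s]$ contains at most $2\nu$ eigenvalues of $|A|^{-1}$. For small $c$ its length exceeds $4\delta(2\nu+1)$. So some circle about the origin, with radius in this interval, misses the spectrum of $A^{-1}+\theta Q$ for every $\theta$. The number of eigenvalues outside the circle is then independent of $\theta$. Using this for $s$ and for $s/2$,
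\begin{equation}\label{transfer}
N_*(s/2)\le N_\alpha(s)\le N_*(2s)\qquad(s\le c\,b^{-3/2}).
\end{equation}

For larger $s$, with $\delta s\le1/24$, we use a Schur basis as in Ref.~\cite{Kah}. The $m=N_\alpha(s)$ eigenvalues with $|\zeta|\ge1/s$ lie near the positive spectrum of $A^{-1}$, so $\re\zeta\ge1/s-4\delta$. In an orthonormal basis of their invariant subspace, $Z=\diag(\zeta)+\mathcal N$ with $\mathcal N$ strictly upper triangular. The antihermitian part of this matrix comes from $Q$ alone. In Hilbert--Schmidt norm, therefore,
\[
\|\re\mathcal N\|_2^2=\|\im\mathcal N\|_2^2\le4m\delta^2 .
\]
So $\re\mathcal N$ has at most $64m\delta^2s^2$ eigenvalues below $-1/4s$. On the span of its other eigenvectors, the quadratic form of $A^{-1}$ is at least $1/s-4\delta-1/4s-2\delta\ge1/2s$. Hence $N_*(2s)\ge(1-64\delta^2s^2)N_\alpha(s)$. With Eq.~\eqref{Nstar} this proves the first part of (ii).

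We now turn to the envelopes \eqref{env}, using standard properties of psh functions \cite{Kli}. Define $\cP_r$ like $\cP$, but require $w\le0$ only where $\dist(x,\Omega)>r$. There is a constant $L$ such that, for small $r\ge0$,
\begin{equation}\label{barrier}
w\le L(r+d)\qquad\text{for all }w\in\cP_r .
\end{equation}
It suffices to take $r>0$ and $\dist(x,\Omega)\le r$. At the boundary point nearest to $x$, place an exterior touching ball of fixed radius $\varrho$ and centre $y_0$. On the shell $\varrho-2r<|y-y_0|<2\varrho+1$ we have $-\Delta w\le8$, and $w\le0$ on its boundary. So $w$ lies below the solution of $-\Delta g=8$ that vanishes on the boundary of the shell. This radial function has a gradient bounded uniformly in $r$, which gives Eq.~\eqref{barrier}.

It follows that $w\in\cP_r$ implies $w-Lr\in\cP$. A translation changes $|z|^2$ by a pluriharmonic function, so $w\in\cP$ implies $w(\cdot-y)-L|y|\in\cP$ for small $y$. Hence $U$ and $\Theta$ are Lipschitz, $U\in\cP$, and $0\le\Theta\le U\le Ld$. The trial function $\max\{d(x)^2-|\cdot-x|^2,0\}$ shows that $\Theta(x)\ge d(x)^2$. If $V'$ is psh in $\Omega$ with boundary values at most $|z|^2$, then $\max\{V'-|z|^2,0\}$, extended by zero, lies in $\cP$. So $V$ is the largest such function, and it solves Eq.~\eqref{MA} in the sense of Bedford and Taylor \cite{BT}.

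For $f\in\cL$ let $\cE(f)=\int_{\mathbb R^4\setminus\Omega}|f|^2$. By Eq.~\eqref{mean}, the function $\beta^{-1}\ln\big(|f|^2/C\beta^4\cE(f)\big)$ belongs to $\cP_{1/\beta}$. It is therefore at most $U+L/\beta$, so that
\begin{equation}\label{growth}
|f|^2\le C\beta^4\,\cE(f)\,e^{\beta U}.
\end{equation}
Let $\psi$ be a normalised mode of $A$ with $\delta|\lambda|\le1/2$, and let $f=\Pi\psi$. Outside $\Omega$ we have $f=-(1-\Pi)\psi$, so $\cE(f)\le\delta|\lambda|$. Also $\|f\|_\Omega\ge\langle\psi,f\rangle\ge1/2$. Integrating Eq.~\eqref{growth} over $\Omega$ gives the lower bound in Eq.~\eqref{low} for $A$.

For the upper bound, fix a ball containing $\overline\Omega$. The Ohsawa--Takegoshi theorem \cite{OT} states that, for any psh $\Phi$ on the ball and any point $x$ of it with $\Phi(x)>-\infty$, there is a holomorphic $F$ with $|F(x)|^2=e^{\Phi(x)}$ and $\int|F|^2e^{-\Phi}\le C$. The constant depends only on the ball. Take $\Phi=\beta V$ and $f=Fe^{-\beta|z|^2/2}$. In the layer of Eq.~\eqref{layer} we have $\beta U\le L$, so
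\begin{equation}\label{peak}
(f,0)\in\mathcal H,\qquad|f(x)|^2=e^{\beta U(x)},\qquad\|f\|_\partial^2\le C\beta .
\end{equation}
If $x$ is a maximum of $U$, Eq.~\eqref{mean} gives $\|f\|_\Omega^2\ge c\,b^{-2}e^{\beta S}$. Now Eq.~\eqref{trial} proves the upper bound for $A$, and Eq.~\eqref{transfer} extends Eq.~\eqref{low} to every $\alpha$.

For the last inequality in Eq.~\eqref{law}, apply $\Pi$ to the span of the modes of $A$ with $|\lambda|\le2e^{-\beta t}$. By Eq.~\eqref{rel}, for large $b$ the image $W$ has the same dimension, and its unit vectors obey $\cE(f)\le e^{-\beta t}$. Summing over an orthonormal basis of $W$ gives
\[
(1-e^{-\beta t})\dim W\le\int_\Omega\rho_b,\qquad
\rho_b(x)=\max_{f\in W,\ \|f\|=1}|f(x)|^2\le\frac{\beta^2}{\pi^2}.
\]
Suppose that $\rho_b(x)\ge1$ along a sequence $b\to\infty$, with maximisers $f_b$. The functions $w_b=t+\beta^{-1}\ln(|f_b|^2/C\beta^4)$ belong to $\cP_{1/\beta}$, are at most $t$ everywhere, and tend to $t$ at $x$. The upper semicontinuous regularisation of $\varlimsup w_b$ then lies in $\cP$ and takes its maximum $t$ at $x$. Thus $\Theta(x)\ge t$. It follows that $\rho_b/\beta^2\to0$ wherever $\Theta<t$. Dominated convergence and Eq.~\eqref{transfer} give the inequality.

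For the first inequality in Eq.~\eqref{law}, fix $t_1>t$ and define on $\cL$ the form $\cE'(f)=\int_{d\le1/\beta}|f|^2$. Let $E$ be its spectral projector for $[0,e^{-\beta t_1}]$. On the range of $E$, Eq.~\eqref{layer} gives $\|f\|_\partial^2\le C\beta e^{-\beta t_1}\|f\|_\Omega^2$. By Eqs.~\eqref{trial} and \eqref{transfer}, for large $b$,
\[
N_\alpha(e^{-\beta t})\ge{\rm Tr}\,E=\frac{\beta^2}{\pi^2}\int\|Ee_x\|^2d^4x .
\]
By Fatou's lemma and the limit $t_1\downarrow t$, it is enough to show that $\|Ee_x\|\to1$ whenever $\Theta(x)>t_1$.

Choose $w\in\cP$ whose maximum exceeds $t_1$ and is taken at $x$. For small fixed $r,\theta>0$ put
\[
w_1=(1-\theta)\max\Big\{0,\ \sup_{|y|\le r}w(\cdot-y)-Lr\Big\}.
\]
Then $w_1\in\cP$ and $0\le w_1\le t_2$, where $t_2>t_1$ is the constant value of $w_1$ on $B(x,r)$. Moreover, with $\Phi=\beta(w_1+|z|^2)$, the function $\Phi-\beta\theta|z|^2$ is psh. For such a weight, H\"ormander's theorem \cite{Hoe} solves $\bar\partial H=\omega$, for a $\bar\partial$-closed $(0,1)$-form $\omega$, with
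\[
\int|H|^2e^{-\Phi}\le\frac2{\beta\theta}\int|\omega|^2e^{-\Phi}.
\]
Take $\omega=e^{\beta|z|^2/2}e_x\,\bar\partial\chi$, where $\chi$ is a smooth cut-off supported in $B(x,r)$ and equal to $1$ on $B(x,r/2)$. The right side is at most $C'\beta e^{-\beta r^2/4}e^{-\beta t_2}$, with $C'$ independent of $b$. The function $f=\chi e_x-He^{-\beta|z|^2/2}$ lies in $\cL$, and $w_1\le t_2$ gives $\|f-e_x\|\to0$. On the set $d\le1/\beta$ we have $\beta w_1\le L$, and $\chi=0$ for large $b$. Hence $\cE'(f)=o(e^{-\beta t_2})$, and
\[
\|(1-E)f\|^2\le e^{\beta t_1}\cE'(f)\to0 .
\]
This completes (iii). Since $\Theta>0$ throughout $\Omega$, letting $t\downarrow0$ in Eq.~\eqref{law} also completes (ii). The topological charge thus counts the low modes, although there is no zero mode.

The envelopes are explicit in simple cases. For the ellipsoid $x^{\sf T}\Gamma x<1$, put $\Gamma_J=(\Gamma+J^{\sf T}\Gamma J)/2$. Then $1/S$ is the largest eigenvalue of $\Gamma_J$, and $U=S(1-x^{\sf T}\Gamma x)$ inside. Indeed $U+|z|^2$ is psh, and it is harmonic on the complex lines parallel to a top eigenvector of $\Gamma_J$. The maximum principle on those lines shows that no $w\in\cP$ exceeds $U$. For semi-axes $(R_1,R_1,R_2,R_2)$ with $R_1<R_2$, one gets
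\[
S=R_1^2\qquad\text{or}\qquad S=\frac{2R_1^2R_2^2}{R_1^2+R_2^2},
\]
according as $J$ preserves or exchanges the two coordinate planes. So the exponent depends on the direction of the field. The two-dimensional rule \cite{BLRS} would suggest $\max h$, where $-\Delta h=8$ in $\Omega$ and $h=0$ on $\partial\Omega$. This equals the second value for every $J$, so the rule fails in four dimensions. It survives as the inequality $U\le h$. By Talenti's comparison theorem \cite{Tal}, $\max h\le R^2$ when $|\Omega|=\pi^2R^4/2$. The hypersphere of Ref.~\cite{KN1}, for which $S=R^2$, therefore has the largest exponent at given $B$ and $q$. Nicola and Tilli \cite{NT} proved the corresponding extremal property for the Toeplitz operator.

For the hypersphere itself, with $r=|x|$,
\[
\Theta=R^2-r^2-r^2\ln(R^2/r^2).
\]
To see this for $r>0$, let $w\in\cP$ take its maximum at $x$. The maximum of $w+|z|^2$ over the sphere $|z|^2=e^{y}$ is convex in $y$. It touches $w(x)+e^y$ from below at $e^y=r^2$, and it is at most $R^2$ at $e^y=R^2$. The tangent line gives the upper bound. The radial function that follows this tangent line between the radii $r$ and $R$ attains it. For any shape, integrating Eq.~\eqref{law} over $t$ yields
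\[
\sum_{|\lambda|\le1}\ln|\lambda|=-\frac{\beta^3}{\pi^2}\int_\Omega\Theta+o(\beta^3).
\]
For the hypersphere the leading term is $-b^3R^6/144$. This grows faster than the volume, and quantifies the infrared effect of the quark quasi-zero modes discussed in Ref.~\cite{NV}.

These results fix the distribution of the local chirality $X$ used in Refs.~\cite{lat,KN1}. In our notation it is defined by $\tan\big(\frac\pi4(1-\epsilon X)\big)=|v|/|u|$. Since $\sin(\pi y/4)\ge y/2$ for $0\le y\le2$, we have $(1-\epsilon X)^2\psi^\dagger\psi\le4|v|^2$. For a convex domain of any size, Eq.~\eqref{chir} gives
\begin{equation}\label{hist}
\int_\Omega(1-\epsilon X)^2\,\psi^\dagger\psi\le2\ell\,(2+\sqrt\ell)^2,\qquad\ell=|\lambda|/\sqrt b .
\end{equation}
In an ensemble with both dualities equally likely, the histogram of $X$ weighted by $\psi^\dagger\psi$ therefore tends to two sharp peaks at $\pm1$ as $\ell\to0$. The histogram of Refs.~\cite{KN1,KN2} sampled radial modes near the centre of a hypersphere. Equation~\eqref{hist} covers the entire domain and all low modes, whose number is given by (ii). There is also a pointwise form. For $\ell\le1$ and $d(x)\ge b^{-1/2}$, Eq.~\eqref{mean} gives $|v(x)|^2\le Cb^2\|v\|^2$. So for the modes counted in Eq.~\eqref{law}, $X$ is exponentially close to $\epsilon$ at all such points where $\psi^\dagger\psi\ge1/|\Omega|$.

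It remains to prove (iv). That the chiral angle affects only the diagonal blocks of the propagator, as in Eq.~\eqref{inv}, was noted by Wipf and D\"urr \cite{WD}. We now compute these blocks. The inequality after Eq.~\eqref{riesz} gives $\|u\|_\Omega^2\le\|A^{-1}\|\,\|u\|_\partial^2$ on $\mathcal H$. Let $u_j$ be an orthonormal basis of $\mathcal H$ for the boundary product. By Eq.~\eqref{riesz}, the upper diagonal block of $A^{-1}$ has the Szeg\H o kernel $\sum_ju_j(x)u_j(y)^\dagger$. The sum converges locally uniformly by Eq.~\eqref{mean}. In the same way the lower block has the kernel $-\sum_jv_j(x)v_j(y)^\dagger$, built from the solutions of $T^\dagger v=0$. The singular off-diagonal blocks do not contribute to the trace. So Eq.~\eqref{inv} gives Eq.~\eqref{cond} for every $b$, with
\[
K_+=\sum_j|u_j|^2,\qquad K_-=\sum_j|v_j|^2 .
\]

Each of these is the trace of a positive $2\times2$ matrix. Hence $K_+(x)$ lies between $\sup_{u\in\mathcal H}|u(x)|^2/\|u\|_\partial^2$ and twice this number, and likewise for $K_-$. Equation~\eqref{peak} now gives the lower bound in Eq.~\eqref{prof}. For the upper bound write $u=\Pi u+g$. By Eq.~\eqref{key}, $\cE(\Pi u)\le\|g\|^2\le\kappa\|u\|_\partial^2$. We apply Eq.~\eqref{growth} to $\Pi u$, and Eq.~\eqref{mean} to $g$, which solves the Dirac equation in $\Omega$. Finally, $T^\dagger v=0$ implies $\|v\|^2\le\kappa\|v\|_\partial^2$, and Eq.~\eqref{mean} bounds $K_-$. This proves (iv): at every interior point, $\beta^{-1}$ times the logarithm of the modulus of the condensate density tends to $U(x)$.

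Two limitations remain. We have not found the powers of $b$ and the leading constant in Eq.~\eqref{low}, which are known in two dimensions \cite{BLRS}. Also, (ii), (iii) and Eq.~\eqref{prof} concern domains with $q\gg1$, whereas the fit of Ref.~\cite{KN1} has $q=0.15$. At that value Eqs.~\eqref{chir}, \eqref{cond} and \eqref{hist} still hold, but we make no numerical claim.

\end{document}
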